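\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tors}{tors}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\card}[1]{\lvert #1\rvert}

\title{Frankl's conjecture on semidistributive lattices via rowmotion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Frankl's union-closed sets conjecture, in its lattice form, for three families of semidistributive lattices: intervals in the weak order of an arbitrary Coxeter group, finite intervals in the lattice of torsion classes of an abelian length category, and lattice quotients of the weak order on any finite Coxeter group with no component of type $E_7$, $E_8$ or $H_4$. The result on quotients follows from a criterion, proved using rowmotion, that involves only the join-irreducible elements above one atom.

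We do not settle the conjecture for all semidistributive lattices. For an arbitrary semidistributive lattice $L$, we show that it holds with $1/2$ replaced by $1/2+d/\log_2\card{L}$, where $d$ is the average number of upper covers of an element. The constant $1/2$ cannot be lowered, even when the error term tends to zero.
\end{abstract}

\section{Introduction}\label{sec:intro}

Frankl's union-closed sets conjecture is one of the best-known open problems in extremal set theory. It has the following equivalent formulation in terms of lattices; see \cite{Poonen} and the survey \cite{BruhnSchaudt}.

\begin{conjecture}[Frankl]\label{conj:frankl}
Every finite lattice $L$ with $\card{L}\ge2$ has a join-irreducible element $j$ such that at most half of the elements of $L$ are greater than or equal to $j$.
\end{conjecture}

The conjecture has been proved for distributive and geometric lattices by Poonen \cite{Poonen}, for modular lattices by Abe and Nakano \cite{AbeNakano}, for lower semimodular lattices by Reinhold \cite{Reinhold}, and for planar semimodular lattices by Cz\'edli and Schmidt \cite{CzedliSchmidt}. Abdollahi, Woodroofe and Zaimi \cite{AWZ} proved it for subgroup lattices and for lattices with a left-modular coatom. For arbitrary lattices, Gilmer \cite{Gilmer} used entropy to show that the statement holds with $1/2$ replaced by a constant smaller than $1$. This constant was lowered to $(\sqrt5-1)/2\approx0.618$ in \cite{AHS,ChaseLovett,Pebody,Sawin}, and slightly further in \cite{Sawin,Cambie,Yu}.

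Our subject is Conjecture~\ref{conj:frankl} for \emph{semidistributive} lattices. This class contains the weak order on a finite Coxeter group and the finite lattices of torsion classes, together with their intervals and quotients. Such lattices typically lack the modularity properties on which the above special cases rely; already the weak order on $S_3$ has no left-modular coatom. They have a different kind of structure instead. By work of Barnard \cite{Barnard}, each element can be encoded as an independent set of a certain graph in two ways, using either its lower or its upper covers, and \emph{rowmotion} is the bijection that exchanges the two encodings.

Our first use of this structure is a sufficient condition for Conjecture~\ref{conj:frankl} that can be checked above a single atom (Theorem~\ref{thm:criterion}). With it we prove the conjecture for all lattice quotients of the weak order in types $A$, $B$, $D$, $E_6$, $F_4$, $H_3$ and $I_2(m)$ (Theorem~\ref{thm:quotients}). We also prove it, by direct injections, for all intervals in the weak order of every Coxeter group (Theorem~\ref{thm:weak}) and for all finite intervals of torsion classes (Theorem~\ref{thm:torsion}).

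For general semidistributive lattices we fall short of the conjecture. The encoding by upper covers turns it into a question about random independent sets in a directed graph, which we answer up to an error term (Theorem~\ref{thm:sparse}). The resulting bound improves on the general ones quoted above whenever an element has at most $0.11\log_2\card{L}$ upper covers on average, and it tends to the conjectured value $1/2$ when this average is $o(\log\card{L})$.

Section~\ref{sec:background} reviews semidistributive lattices, the weak order and torsion classes. In Section~\ref{sec:criterion} we prove the criterion and apply it to lattice quotients. Section~\ref{sec:intervals} treats intervals. Section~\ref{sec:entropy} contains the bound for arbitrary semidistributive lattices and examples showing that it is asymptotically sharp. We list some open problems in Section~\ref{sec:open}.

\section{Background on semidistributive lattices, the weak order, and torsion classes}\label{sec:background}

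For an element $j$ of a finite lattice $L$, let
\[
p(j)=\frac{\card{\{x\in L: x\ge j\}}}{\card{L}}.
\]
Thus Conjecture~\ref{conj:frankl} asks for a join-irreducible $j$ with $p(j)\le1/2$. We write $J$ for the set of join-irreducible elements of $L$, and $j_*$ for the unique element covered by $j\in J$. All logarithms are in base $2$.

\subsection{Semidistributive lattices and rowmotion}\label{sec:sd}

A lattice is \emph{semidistributive} if $x\vee y=x\vee z$ implies $x\vee(y\wedge z)=x\vee y$, and $x\wedge y=x\wedge z$ implies $x\wedge(y\vee z)=x\wedge y$. Finite semidistributive lattices are closed under sublattices, finite products and quotients; see \cite{FJN}.

Let $L$ be a finite semidistributive lattice. For $k\in J$, the set $\{y\in L:y\wedge k=k_*\}$ has a greatest element, denoted by $\kappa(k)$. It follows from this definition that, for $x\in L$ and $k\in J$,
\begin{equation}\label{eq:kappa}
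x\not\le\kappa(k)\quad\Longleftrightarrow\quad k\le x\vee k_*.
\end{equation}
The \emph{Galois graph} of $L$ is the directed graph on $J$ with an arc $j\to k$ whenever $j\ne k$ and $j\not\le\kappa(k)$. In any directed graph, a set of vertices is \emph{independent} if no arc has both ends in it, and $N[j]$ denotes the set consisting of $j$ and its out-neighbors. In the Galois graph we have $N[j]=\{k\in J:j\not\le\kappa(k)\}$.

For each cover relation $x\lessdot y$ there is a unique $k\in J$ with $x\vee k=y$ and $x\wedge k=k_*$, called its \emph{label}. Let $D(x)$ be the set of labels of the cover relations $y\lessdot x$, and let $U(x)$ be the set of labels of the cover relations $x\lessdot y$. Note that
\begin{equation}\label{eq:label}
k_*\le x\le\kappa(k)\qquad\text{for all }k\in U(x).
\end{equation}
The following theorem is due to Barnard \cite{Barnard}; for this formulation, see Defant and Williams \cite{DefantWilliams} and also Reading, Speyer and Thomas \cite{RST}.

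\begin{theorem}\label{thm:labels}
Let $L$ be a finite semidistributive lattice. Each of the maps $D$ and $U$ is a bijection from $L$ to the set of independent sets of its Galois graph. For every $x\in L$, the sets $D(x)$ and $U(x)$ are antichains, their cardinalities are the numbers of lower and upper covers of $x$, and
\[
x=\bigvee D(x)=\bigwedge_{k\in U(x)}\kappa(k).
\]
\end{theorem}

\emph{Rowmotion} is the bijection $\rho:L\to L$ defined by $U(\rho(x))=D(x)$.

As an example, take the weak order on $S_3$, with generators $s$ and $t$. Here $J=\{s,t,st,ts\}$, and the arcs of the Galois graph are $st\to s$, $s\to ts$, $ts\to t$, $t\to st$, $st\to ts$ and $ts\to st$. The six independent sets are $\emptyset$, the four singletons, and $\{s,t\}$.

\subsection{The weak order}\label{sec:weakbackground}

We refer to \cite{BB} for the standard facts in this subsection. Let $(W,S)$ be a Coxeter system with set of reflections $T$, and let $\Inv(x)\subseteq T$ be the left inversion set of $x\in W$. The (right) \emph{weak order} is defined by $x\le y$ if $\Inv(x)\subseteq\Inv(y)$. The elements covered by $x$ are those of the form $xs$ with $s\in S$ and $xs<x$; such $s$ are the \emph{descents} of $x$. Every interval $[u,v]$ is a finite lattice, and $x\mapsto u^{-1}x$ is an isomorphism from $[u,v]$ to $[e,u^{-1}v]$. If $K$ is a set of descents of $x$, then the parabolic subgroup $W_K$ is finite, and $xW_K$ is an interval with top element $x$ that is isomorphic to $W_K$.

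Now suppose that $W$ is finite, so that it is a semidistributive lattice \cite{LCPB}. For $I\subseteq S$, let $T_I=T\cap W_I$. For each $x\in W$ there is an element $x_I\in W_I$ with $\Inv(x_I)=\Inv(x)\cap T_I$. There is also an element $g_I\in W$ with $\Inv(g_I)=T\setminus T_I$. The interval $[e,g_I]$ consists of the minimal representatives of the cosets $W_Ix$. Its rank generating function is $W(q)/W_I(q)$, where $W(q)$ is the length generating function of $W$. We will use the following result of Reading.

\begin{theorem}[\cite{Reading}]\label{thm:parabolic}
The fibers of the map $x\mapsto x_I$ form the finest lattice congruence on $W$ for which $e\equiv s$ for all $s\in S\setminus I$.
\end{theorem}

\subsection{Torsion classes}\label{sec:torsbackground}

Let $\A$ be an abelian length category, such as the category of finite-dimensional modules over a finite-dimensional algebra. A \emph{torsion class} is a class of objects that contains $0$ and is closed under quotients and extensions. Ordered by inclusion, the torsion classes form a complete lattice $\tors\A$, in which the meet is intersection. We write $\langle X\rangle$ for the smallest torsion class containing $X$. The cover relations are described by the brick labeling of \cite{BCZ,DIRRT}, whose properties in this generality can be found in \cite[Sec.~3]{AsaiPfeifer}.

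\begin{theorem}\label{thm:brick}
For each cover relation $\V'\lessdot\V$ in $\tors\A$, there is a nonzero object $B\in\V$, called its \emph{label}, such that
\begin{enumerate}[label=(\alph*)]
\item $\V'=\{X\in\V:\Hom(X,B)=0\}$;
\item every nonzero morphism $X\to B$ with $X\in\V$ is an epimorphism, and its kernel lies in $\V$.
\end{enumerate}
\end{theorem}

\section{A criterion via rowmotion}\label{sec:criterion}

In this section we give a local condition on a semidistributive lattice that implies Conjecture~\ref{conj:frankl}. We then verify it for lattice quotients of the weak order.

\subsection{Join-irreducible elements above an atom}

For an atom $a$, let $J_a=\{j\in J:j\ge a\}$.

\begin{theorem}\label{thm:criterion}
Let $a$ be an atom of a finite semidistributive lattice $L$. Suppose that there is a probability distribution $\omega$ on $J_a$ such that
\begin{equation}\label{eq:domination}
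\omega\bigl(\{j\in J_a:j\not\le\kappa(k)\}\bigr)\ge\frac12\qquad\text{for every }k\in J_a.
\end{equation}
Then $p(j)\le1/2$ for some $j\in J_a$.
\end{theorem}

\begin{proof}
Let $x$ be a uniformly random element of $L$. Let $E$ be the event that $U(x)$ contains an element of $J_a\setminus\{a\}$. We first bound $p(a)$ in terms of $\Prob(E)$.

Since $a_*=\hat0$, equation~\eqref{eq:kappa} says that an element lies above $a$ if and only if it does not lie below $\kappa(a)$. Using $x=\bigvee D(x)$, we deduce that $x\ge a$ if and only if $D(x)$ meets $J_a$. As rowmotion is a bijection,
\[
p(a)=\Prob\bigl(D(x)\cap J_a\ne\emptyset\bigr)=\Prob\bigl(U(x)\cap J_a\ne\emptyset\bigr)\le\Prob\bigl(a\in U(x)\bigr)+\Prob(E).
\]
If $a\in U(x)$, then $x\not\ge a$ by~\eqref{eq:label}. Hence $\Prob(a\in U(x))\le1-p(a)$, and so
\begin{equation}\label{eq:atom}
p(a)\le\frac12+\frac{\Prob(E)}2.
\end{equation}

Now suppose that $E$ occurs, and choose $k\in U(x)$ with $k>a$. By~\eqref{eq:label}, we have $a\le k_*\le x\le\kappa(k)$. In particular $x\ge a$, while $x\not\ge j$ for every $j$ such that $j\not\le\kappa(k)$. By~\eqref{eq:domination}, these $j$ have total weight at least $1/2$. Therefore
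\[
\sum_{j\in J_a}\omega(j)\bigl(p(a)-p(j)\bigr)=\sum_{j\in J_a}\omega(j)\,\Prob(x\ge a,\ x\not\ge j)\ge\frac{\Prob(E)}2.
\]
Combining this with~\eqref{eq:atom}, we obtain $\sum_j\omega(j)p(j)\le1/2$.
\end{proof}

Here are two situations where the hypothesis is easy to check. The argument for the second one is the usual one for tournament games \cite{FisherRyan}.

\begin{corollary}\label{cor:criterion}
Conjecture~\ref{conj:frankl} holds for a finite semidistributive lattice if it has an atom $a$ satisfying one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $J_a$ has at most two maximal elements;
\item any two distinct elements of $J_a$ are joined by an arc of the Galois graph.
\end{enumerate}
\end{corollary}

\begin{proof}
If $j\ge k$, then $j\not\le\kappa(k)$. Thus, in case (a), the uniform distribution on the maximal elements of $J_a$ satisfies~\eqref{eq:domination}.

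In case (b), for $j,k\in J_a$, let $M(j,k)=1$ if $j\not\le\kappa(k)$, and $M(j,k)=0$ otherwise. Then $M(j,k)+M(k,j)\ge1$, so $\sum_{j,k}\nu(j)\nu(k)M(j,k)\ge1/2$ for every probability distribution $\nu$ on $J_a$. By the minimax theorem, there is a distribution $\omega$ with $\sum_j\omega(j)M(j,k)\ge1/2$ for all $k$.
\end{proof}

\subsection{Lattice quotients of the weak order}

We now state the main application of the criterion. In type $A$, it includes the lattices of diagonal rectangulations \cite{LawReading} and of generic rectangulations \cite{ReadingRect}.

\begin{theorem}\label{thm:quotients}
Let $W$ be a finite Coxeter group with no irreducible component of type $E_7$, $E_8$ or $H_4$. Conjecture~\ref{conj:frankl} holds for every lattice quotient of the weak order on $W$ that has at least two elements.
\end{theorem}

The restriction on $W$ is used only in the following lemma.

\begin{lemma}\label{lem:twodescents}
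Let $W$ be a nontrivial group as in Theorem~\ref{thm:quotients}. There is a generator $s\in S$ such that, setting $I=S\setminus\{s\}$, the group $W_I$ again has no component of type $E_7$, $E_8$ or $H_4$, and every element of $[e,g_I]$ has at most two descents.
\end{lemma}

\begin{proof}
Pick an irreducible component of $W$, and choose $s$ so that deleting it changes the type of that component as in Table~\ref{tab:quotients}. The other components do not affect $W(q)/W_I(q)$. In every row of the table, this polynomial has at most one coefficient larger than $2$.

\begin{table}[htb]
\[
\begin{array}{c|c|l}
\text{component}&\text{after deleting }s&W(q)/W_I(q)\\ \hline\hline
A_n&A_{n-1}&[n+1]\\
B_n&B_{n-1}&[2n]\\
D_n&D_{n-1}&[n](1+q^{n-1})\\
E_6&D_5&[9](1+q^4+q^8)\\
F_4&B_3&[12](1+q^4)\\
H_3&I_2(5)&[6](1+q^5)\\
I_2(m)&A_1&[m]
\end{array}
\]
\caption{Rank generating functions of $[e,g_I]$, where $[n]=1+q+\dots+q^{n-1}$.}
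\label{tab:quotients}
\end{table}

Suppose that some $x\le g_I$ has a set $K$ of three descents. Then $[e,g_I]$ contains the interval $xW_K$. This interval has three atoms and three coatoms, and these lie in different ranks because the longest element of $W_K$ has length at least $3$. Thus two coefficients of $W(q)/W_I(q)$ are larger than $2$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotients}]
We use induction on $\card{S}$. Let $\varphi:W\to L$ be a surjective lattice homomorphism, where $\card{L}\ge2$. Choose $s$ and $I$ as in Lemma~\ref{lem:twodescents}. If $\varphi(s)=\hat0$, then $\varphi(x)=\varphi(x_I)$ for all $x$ by Theorem~\ref{thm:parabolic}. In this case $L$ is a quotient of $W_I$, and the induction hypothesis applies.

Suppose now that $a:=\varphi(s)\ne\hat0$. If $\varphi(x)\wedge a\ne\hat0$, then $x\wedge s\ne e$, so $x\ge s$ and $\varphi(x)\ge a$. It follows that $a$ is an atom of $L$. Let $g=g_I$ and $y=\varphi(g)$, and note that $y\ge a$. We will show that the uniform distribution on $D(y)$ satisfies the hypothesis of Theorem~\ref{thm:criterion}.

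First, $D(y)\subseteq J_a$. Indeed, each $j\in D(y)$ satisfies $j\le y$, so it is the image of an element of $[e,g]$ other than $e$. Since $s$ is the only atom of $[e,g]$, we get $j\ge a$.

Second, $\card{D(y)}\le2$. Let $g'\le g$ be the least element of $\varphi^{-1}(y)$. Any $z\lessdot y$ is the image of some element $x<g'$. Choose $x'$ with $x\le x'\lessdot g'$. Then $z\le\varphi(x')<y$, so $z=\varphi(x')$. Thus $y$ has at most as many lower covers as $g'$, which has at most two by Lemma~\ref{lem:twodescents}.

Finally, let $k\in J_a$, and let $x$ be the least element of $\varphi^{-1}(k)$. Then $x\ge s$, so $x\notin W_I$ and $x_I<x$. Choose $x'$ with $x_I\le x'\lessdot x$. The unique reflection in $\Inv(x)\setminus\Inv(x')$ does not lie in $T_I$, because $\Inv(x)\cap T_I=\Inv(x_I)\subseteq\Inv(x')$. Hence it lies in $\Inv(g)$, and so $x\le x'\vee g$. By the minimality of $x$, we have $\varphi(x')\le k_*$. Applying $\varphi$, we obtain $k\le k_*\vee y$, which by~\eqref{eq:kappa} means that $y\not\le\kappa(k)$. Since $y=\bigvee D(y)$, at least one of the (one or two) elements $j\in D(y)$ satisfies $j\not\le\kappa(k)$. This proves~\eqref{eq:domination}.
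\end{proof}

\section{Intervals in the weak order and in lattices of torsion classes}\label{sec:intervals}

For intervals, we can exhibit the required join-irreducible element and an injection. The injection is of the same kind as those used in \cite{Poonen,Reinhold,AWZ}.

\begin{lemma}\label{lem:exit}
Let $j$ be an element of a finite lattice. If every $x\ge j$ covers an element $x^-$ with $x^-\not\ge j$, then $p(j)\le1/2$.
\end{lemma}

\begin{proof}
We have $x=x^-\vee j$. Hence $x\mapsto x^-$ is an injection from $\{x:x\ge j\}$ to its complement.
\end{proof}

\subsection{The weak order}

\begin{theorem}\label{thm:weak}
Conjecture~\ref{conj:frankl} holds for every interval with at least two elements in the weak order of any Coxeter group.
\end{theorem}

\begin{proof}
We may assume that the interval is $[e,w]$ with $w\ne e$. Let $s$ be a descent of $w$, let $I=S\setminus\{s\}$, and let $j$ be the element of minimal length in the coset $wW_I$. Then $j\le w$. Since $w\notin W_I$, we have $j\ne e$. Since $j$ has no descents in $I$, its only descent is $s$, so $j$ is join-irreducible. Moreover, $[j,w]\subseteq wW_I$, because $j^{-1}w\in W_I$.

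We claim that $s$ is a descent of every $x\in[j,w]$, and we prove this by downward induction from $w$. If $j\le x<w$, there is $t\in I$ with $x<xt\le w$. By induction, both $s$ and $t$ are descents of $xt$. Thus $xt$ is the top element of the coset $xW_{\{s,t\}}$, which is a polygon. The element $x$ is a coatom of this polygon and $t$ is not one of its descents, so $s$ is a descent of $x$.

For $x\in[j,w]$, the lower cover $xs$ does not lie in $wW_I$, and so $xs\not\ge j$. Lemma~\ref{lem:exit} completes the proof.
\end{proof}

In type $A$, these intervals include the lattices of linear extensions of two-dimensional posets with a regular labeling \cite{BjornerWachs}.

\subsection{Torsion classes}

\begin{theorem}\label{thm:torsion}
Let $\A$ be an abelian length category. Conjecture~\ref{conj:frankl} holds for every finite interval $[\U,\T]$ in $\tors\A$ with $\U\ne\T$.
\end{theorem}

Fix $\T'$ with $\U\le\T'\lessdot\T$, and let $B$ be the label of this cover relation. Say that a nonzero morphism $f:X\to B$ with $X\in\T$ is \emph{minimal} if it vanishes on every proper subobject of $X$ that belongs to $\T$. Since objects have finite length, every nonzero morphism from an object of $\T$ to $B$ restricts to a minimal one.

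\begin{lemma}\label{lem:largest}
There is a minimal morphism $f:P\to B$ such that the torsion class $\J=\U\vee\langle P\rangle$ contains the domain of every minimal morphism.
\end{lemma}

\begin{proof}
Let $f_1:X_1\to B$ and $f_2:X_2\to B$ be minimal. By Theorem~\ref{thm:brick}(b), both are epimorphisms with kernels in $\T$. Their pullback is an extension of $X_1$ by $\ker f_2$, so it lies in $\T$, and it maps onto $B$. Restrict this map to a minimal morphism $X\to B$. For $i\in\{1,2\}$, the image of $X$ in $X_i$ belongs to $\T$ and $f_i$ does not vanish on it, so this image is all of $X_i$. Hence $X_1,X_2\in\langle X\rangle$.

Thus the classes $\U\vee\langle X\rangle$, where $X$ ranges over the domains of minimal morphisms, form a directed subset of $[\U,\T]$. This subset is finite, and it is nonempty because the identity of $B$ restricts to a minimal morphism. It therefore has a greatest element.
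\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Let $f:P\to B$ and $\J$ be as in Lemma~\ref{lem:largest}. We have $P\notin\T'$ by Theorem~\ref{thm:brick}(a), so $\J\ne\U$.

\paragraph{Proof that $\J$ is join-irreducible in $[\U,\T]$.}
Let $\J_1$ and $\J_2$ be lower covers of $\J$ in the interval, with labels $K_1$ and $K_2$. Neither of them contains $P$, so there are nonzero morphisms $g_i:P\to K_i$. By Theorem~\ref{thm:brick}(b), each $g_i$ is an epimorphism whose kernel $N_i$ lies in $\J$. Since $N_i$ is a proper subobject of $P$ that belongs to $\T$, the morphism $f$ vanishes on $N_i$.

If $g_2$ were nonzero on $N_1$, then it would map $N_1$ onto $K_2$, again by Theorem~\ref{thm:brick}(b). This would give $N_1+N_2=P$ and hence $f=0$, which is false. Therefore $N_1\subseteq N_2$, and by symmetry $N_1=N_2$. It follows that $K_1\cong K_2$, and so $\J_1=\J_2$ by Theorem~\ref{thm:brick}(a).

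\paragraph{Proof that $p(\J)\le1/2$.}
Let $\V\in[\J,\T]$. The class $\V\cap\T'$ lies in the interval and does not contain $P$, so there is $\V'$ with $\V\cap\T'\le\V'\lessdot\V$. Let $K$ be the label of $\V'\lessdot\V$. Then $K\in\V\setminus\V'$, so $K\notin\T'$, and there is a nonzero morphism $K\to B$. Restrict it to a minimal morphism $X\to B$. We have $X\in\J$ by Lemma~\ref{lem:largest}. On the other hand, $X\notin\V'$, because the inclusion $X\to K$ is nonzero. Thus $\V'\not\ge\J$, and Lemma~\ref{lem:exit} applies.
\end{proof}

\section{A bound for all semidistributive lattices}\label{sec:entropy}

For a finite lattice $L$, let $d(L)$ be the average number of upper covers of its elements, that is, the number of edges of its Hasse diagram divided by $\card{L}$.

\begin{theorem}\label{thm:sparse}
Every finite semidistributive lattice $L$ with $\card{L}\ge2$ has a join-irreducible element $j$ such that
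\[
p(j)\le\frac12+\frac{d(L)}{\log\card{L}}.
\]
\end{theorem}

The first two subsections contain the proof, and the third one shows that the constant $1/2$ is optimal.

\subsection{From lattices to independent sets}

\begin{lemma}\label{lem:dictionary}
Let $L$ be a finite semidistributive lattice, and let $X$ be a uniformly random independent set of its Galois graph. Then $\E\card{X}=d(L)$, and $p(j)=\Prob(X\cap N[j]=\emptyset)$ for every $j\in J$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:labels}, we may take $X=U(x)$ for a uniformly random $x\in L$. This gives the first statement. By the same theorem, $j\le x$ if and only if $j\le\kappa(k)$ for all $k\in U(x)$, which says that $U(x)$ is disjoint from $N[j]$.
\end{proof}

For instance, in the example from Section~\ref{sec:sd} we have $N[st]=\{st,s,ts\}$. The independent sets avoiding it are $\emptyset$ and $\{t\}$, in agreement with $p(st)=2/6$.

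\subsection{An entropy inequality}

As in Gilmer's argument \cite{Gilmer}, we will combine two independent samples and estimate the entropy of the result. We denote Shannon entropy by $H$ and mutual information by $I$. The next lemma is a version of Shearer's inequality \cite{CGFS} in which the set of observed coordinates may depend on the sample.

\begin{lemma}\label{lem:shearer}
Let $X$, $K$ and $R$ be random subsets of $\{1,\dots,n\}$, and let $Y$ be a random variable with finitely many values. Suppose that $K$ is a function of $Y$, that $R$ is independent of $X$, and that $R\subseteq K$. If $\Prob(i\in R)\ge p$ for all $i$, then
\[
H(X\cap K\mid Y)+I(X;Y)\ge p\,H(X).
\]
\end{lemma}

\begin{proof}
Let $X_i$ be the indicator of $i\in X$, and write $X_{<i}=(X_1,\dots,X_{i-1})$. Let $\sigma_i$ be minus the logarithm of the conditional probability of the observed value of $X_i$ given $X_{<i}$. Define $\tau_i$ in the same way, but conditioning on both $X_{<i}$ and $Y$. By the chain rule,
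\[
\sum_i\E\sigma_i=H(X),\qquad \sum_i\E(\sigma_i-\tau_i)=I(X;Y).
\]
Since $K$ is determined by $Y$ and conditioning does not increase entropy, the chain rule also gives
\[
H(X\cap K\mid Y)\ge\sum_iH\bigl(\one_{i\in K}X_i\mid X_{<i},Y\bigr)=\sum_i\E\bigl(\one_{i\in K}\,\tau_i\bigr).
\]
The conditional expectation $\E(\sigma_i-\tau_i\mid X_{<i},Y)$ is a relative entropy, so it is nonnegative. Hence
\[
I(X;Y)\ge\sum_i\E\bigl(\one_{i\in K}(\sigma_i-\tau_i)\bigr).
\]
Adding the last two inequalities, and using that $\sigma_i$ is a nonnegative function of $X$, we get
\[
H(X\cap K\mid Y)+I(X;Y)\ge\sum_i\E\bigl(\one_{i\in K}\,\sigma_i\bigr)\ge\sum_i\E\bigl(\one_{i\in R}\,\sigma_i\bigr)=\sum_i\Prob(i\in R)\,\E\sigma_i\ge p\,H(X).\qedhere
\]
\end{proof}

In the following proof, an independent set is extracted from a union of two independent sets in two rounds. This step resembles the construction of quasi-kernels by Chv\'atal and Lov\'asz \cite{ChvatalLovasz}.

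\begin{theorem}\label{thm:digraph}
Let $G$ be a finite loopless directed graph with at least one vertex, let $Z$ be its number of independent sets, and let $X$ be a uniformly random independent set. Then $G$ has a vertex $j$ such that
\[
\Prob\bigl(X\cap N[j]=\emptyset\bigr)\le\frac12+\frac{\E\card{X}}{\log Z}.
\]
\end{theorem}

\begin{proof}
Let $p=\min_j\Prob(X\cap N[j]=\emptyset)$. For a set $Y$ of vertices, let $K(Y)=\{j:N[j]\cap Y=\emptyset\}$. Let $X'$ be an independent copy of $X$, and define
\[
A=X\cap K(X'),\qquad B=X'\cap K(A).
\]
The sets $A$ and $B$ are disjoint, and each is independent. There is no arc from $A$ to $B$ because $A\subseteq K(X')$, and there is no arc from $B$ to $A$ because $B\subseteq K(A)$. Thus $A\cup B$ is independent. Given $A\cup B$, there are at most $2^{\card{A\cup B}}$ possibilities for the pair $(A,B)$, so
\begin{equation}\label{eq:upper}
H(A,B)\le H(A\cup B)+\E\card{A\cup B}\le\log Z+2\,\E\card{X}.
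\end{equation}

For a lower bound, we use Lemma~\ref{lem:shearer} twice. Applying it to $X$, with $Y=X'$ and $K=R=K(X')$, we get $H(A\mid X')\ge p\log Z$, since $I(X;X')=0$. Next we apply it to $X'$, with $Y=A$, $K=K(A)$ and $R=K(X)$. The hypotheses hold because $R$ is independent of $X'$, and $A\subseteq X$ implies $R\subseteq K$. We get $H(B\mid A)+I(X';A)\ge p\log Z$. Therefore
\[
H(A,B)=H(A\mid X')+I(X';A)+H(B\mid A)\ge2p\log Z.
\]
Comparing with~\eqref{eq:upper} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
The Galois graph of $L$ has $\card{L}$ independent sets, by Theorem~\ref{thm:labels}. Apply Theorem~\ref{thm:digraph} to this graph and use Lemma~\ref{lem:dictionary}.
\end{proof}

\subsection{Sharpness}

Boolean lattices attain the value $1/2$, but they have $d(L)=\frac12\log\card{L}$. We now show that $1/2$ is also the correct constant when the error term in Theorem~\ref{thm:sparse} is small.

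\begin{proposition}\label{prop:sharp}
For every $\varepsilon>0$, there is a finite semidistributive lattice $L$ with $\card{L}\ge2$ such that $d(L)\le\varepsilon\log\card{L}$ and $p(j)\ge1/2-\varepsilon$ for all $j\in J$.
\end{proposition}

\begin{proof}
Fix $m,n\ge2$. Let $\Omega$ be the set of $m$-element subsets of $\{1,\dots,2m\}$. Let $Y_i=\{b\in\Omega:i\in b\}$ for $1\le i\le2m$, and let $C=\{(i,b):b\in Y_i\}$. Define $L$ to be the set of pairs $(Y,t)$, where $Y\subseteq\Omega$ and $t\in\{1,\dots,n\}^C$, such that for every $c=(i,b)\in C$,
\[
t_c=1\ \text{ if }b\notin Y,\qquad t_c=n\ \text{ if }b\in Y\not\subseteq Y_i.
\]
The coordinate $t_c$ is unrestricted when $b\in Y\subseteq Y_i$. Order $L$ componentwise.

For a single $c=(i,b)$, the allowed pairs $(Y,t_c)$ form a lattice $L_c$. It is obtained from the Boolean lattice $2^\Omega$ by replacing the interval $[\{b\},Y_i]$ with its product with an $n$-element chain. This amounts to $n-1$ interval doublings, so $L_c$ is semidistributive \cite{Day}. The poset $L$ is the sublattice of $\prod_cL_c$ on which all the first coordinates agree, so it is a semidistributive lattice as well.

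For $c=(i,b)\in C$ and $1\le r\le n$, let $e_{c,r}$ be the element with $Y=\{b\}$, $t_c=r$, and all other coordinates equal to $1$. Every element $(Y,t)$ is the join of the elements $e_{c,r}$ below it, since that join has the same set $Y$ and the same unrestricted coordinates. Hence every join-irreducible element is of the form $e_{c,r}$. In particular, $J$ is a union of $\card{C}$ chains. Each $U(x)$ is an antichain in $J$, so $d(L)\le\card{C}$.

The number of elements of $L$ with first coordinate $Y\ne\emptyset$ is $n^{k\card{Y}}$, where $k=\card{\bigcap_{b\in Y}b}$. Let $M=\binom{2m-1}{m-1}$. If $k=1$, then $k\card{Y}\le M$, with equality exactly when $Y$ is one of the sets $Y_i$. If $k\ge2$, then
\[
k\card{Y}\le k\binom{2m-k}{m-k}<k\,2^{1-k}M\le M.
\]
Thus, as $n\to\infty$ with $m$ fixed, the proportion of elements with first coordinate $Y_i$ tends to $1/(2m)$ for each $i$.

If $c=(i,b)$ and $i'\in b\setminus\{i\}$, then $b\in Y_{i'}\not\subseteq Y_i$. So $e_{c,r}$ lies below every element with first coordinate $Y_{i'}$. It follows that
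\[
\min_{j\in J}p(j)\ge\frac{m-1}{2m}-o(1)\qquad\text{and}\qquad\frac{d(L)}{\log\card{L}}\le\frac{\card{C}}{\log n}.
\]
Choosing first $m$ and then $n$ large enough completes the proof.
\end{proof}

\section{Open problems and future work}\label{sec:open}

\subsection{Removing the error term}

By Lemma~\ref{lem:dictionary}, an affirmative answer to the next problem would prove Conjecture~\ref{conj:frankl} for all finite semidistributive lattices.

\begin{problem}
Does every nonempty finite loopless directed graph have a vertex $j$ such that $N[j]$ meets at least half of the independent sets?
\end{problem}

This is true for acyclic graphs, where one can take a source, and for tournaments, where one can take a vertex of maximum out-degree. Equality holds for edgeless graphs and for regular tournaments. In the proof of Theorem~\ref{thm:digraph}, the error term arises only in~\eqref{eq:upper}, where we pay for recording which of the two samples each vertex came from.

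\subsection{The remaining Coxeter types}

In types $E_7$, $E_8$ and $H_4$, the argument for Lemma~\ref{lem:twodescents} does not apply, so we cannot guarantee that the element $y$ in the proof of Theorem~\ref{thm:quotients} has at most two lower covers.

\begin{problem}
Prove Conjecture~\ref{conj:frankl} for lattice quotients of the weak order in types $E_7$, $E_8$ and $H_4$, and more generally for lattice quotients of the intervals in Theorems~\ref{thm:weak} and~\ref{thm:torsion}.
\end{problem}

\end{document}
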